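\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dominance of solutions of two-term equations]{On dominance of solutions of two-term linear differential equations, and uniqueness of Kneser solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Keywords}
Two-term differential equation, dominance, oscillation, Kneser solution, total positivity, doubling weight

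\begin{abstract}
If $p$ has one sign on a half-line, the solutions of $y^{(n)}+p(x)y=0$ fall into the classes $\cS_k$ of Elias, indexed by the eventual number of sign changes among $y,-y',\ldots,(-1)^ny^{(n)}$. The dominance problem asks whether a solution always keeps its class when a solution of a lower class is added to it. We show that the answer is yes for every $n$ and every such $p$. Moreover, consecutive classes separate at least as fast as $\exp(c_n\int_0^x|p|^{1/n})$, although no smoothness or growth condition is imposed on $p$. The result extends to disconjugate operators with doubling weights. For general disconjugate operators it is false, in every order $n\geq3$ and for every pair of consecutive classes. As a consequence we obtain uniqueness for linear and sublinear Kneser problems of all orders.
\end{abstract}

\section{Introduction}

Suppose that $p$ is a function of one sign on $[0,\infty)$ and that $y$ is a nontrivial solution of
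\begin{equation}\label{eq:basic}
y^{(n)}+p(x)y=0 .
\end{equation}
The number of sign changes in the sequence $y,-y',\ldots,(-1)^ny^{(n)}$ cannot decrease as $x$ grows, so it settles at some value $k$. This sorts the solutions into the classes $\cS_k$ introduced by Elias (see \cite{Elias79,EliasBook}), with $k$ running through the integers of one parity in $[0,n]$. For constant $p$ the class of a solution records the growth rate of its leading exponential, and this rate increases with $k$. Adding a solution of a lower class therefore leaves the class unchanged. In the terminology of Dolan and Klaasen \cite{DK}, the higher classes \emph{dominate} the lower ones. The \emph{dominance problem} asks whether this remains true for arbitrary $p$ and, more generally, for $L_ny+p(x)y=0$ with a disconjugate operator $L_n$.

The difficulty is that $p$ may be arbitrarily irregular. It may, for instance, consist of very high spikes at very uneven distances, and then there are no asymptotic formulas from which one could read off the relative size of two oscillatory solutions. For the lowest class, dominance implies that the Kneser solution of $(-1)^ny^{(n)}=|p|y$, whose existence is due to Hartman and Wintner \cite{HW}, is unique up to a factor.

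We answer both forms of the question. Equation \eqref{eq:basic} always has the dominance property (Theorem \ref{th:main}). The solutions of class at most $k\leq n-1$ form, together with $0$, a vector space $\cV_k$ of dimension $k+1$. If $y\in\cV_k$, and $z,\hat z$ span a complement of $\cV_k$ in $\cV_{k+2}$, then
\begin{equation}\label{eq:intro}
|y(x)|\leq C\exp\Big(-c_n\int_0^x|p|^{1/n}\Big)\big(|z(x)|+|\hat z(x)|\big)
\end{equation}
for all large $x$, where $c_n>0$ depends on $n$ only. Up to the value of $c_n$, this is the rate that the WKB approximation predicts for slowly varying $p$. The theorem covers every $L_n$ whose weights are doubling. Some condition on $L_n$ is needed: for all $n\geq3$ and $0\leq k\leq n-2$ we construct an equation in canonical form with smooth coefficients for which $\cS_{k+2}$ does not dominate $\cS_k$ (Theorem \ref{th:counter}).

The problem goes back to \cite{Elias79} and is the subject of \cite{Elias85}; see also the thesis of Harris \cite{Harris} and the monograph \cite{EliasBook}. To the best of our knowledge it has so far been settled only under additional hypotheses. We did not have the full texts of these works at hand. We therefore state the problem explicitly (Definition \ref{def:dom}), use none of their results without proof, and claim no novelty for special cases such as nonoscillatory equations or \eqref{eq:basic} in low orders (for $n=3$ see Lazer \cite{Lazer}). In dynamical systems, estimates like \eqref{eq:intro} are known as exponential separation of Floquet bundles. They have been proved for scalar parabolic equations \cite{CLM} and for tridiagonal and cyclic systems \cite{FGW,MPS,WZ}, under boundedness or compactness assumptions on the coefficients that are not available here. Our general tools are classical: positivity of compound matrices \cite{Schwarz}, their interpretation by non-colliding particles \cite{KM}, and Birkhoff's contraction theorem \cite{Birkhoff}. The new ingredient is a contraction estimate whose constants do not depend on $p$ (Lemma \ref{lem:contraction}).

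Section 2 fixes notation and describes the particle system. Section 3 contains two general facts about dominance and the counterexample. In Section 4 we state the main theorem and prove it through a series of lemmas. Section 5 applies it to boundary value problems on the half-line, including nonlinear Kneser problems.

\section{Notation and preliminaries}

Throughout, $n\geq2$, and $a_0,\ldots,a_{n-2}$ are positive continuous functions on $[0,\infty)$ with $\int_0^\infty a_i=\infty$. The function $p$ is locally integrable, satisfies $p\geq0$ or $p\leq0$, and does not vanish almost everywhere on any half-line. We study the equation
\begin{equation}\label{eq:main}
y_0=y,\qquad y_i'=a_iy_{i+1}\quad(0\leq i\leq n-2),\qquad y_{n-1}'+py=0 .
\end{equation}
Up to positive factors in $y$ and $p$, this is $L_ny+py=0$ with $L_n$ in the canonical form of Trench \cite{Trench}. Equation \eqref{eq:basic} is the case $a_i\equiv1$.

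Write $q=|p|$ and $p=-\sigma q$ with $\sigma=\pm1$, and put $a_{n-1}=q$ and $y_n=\sigma y_0$. Then $y_i'=a_iy_{i+1}$ holds for $i=n-1$ too. With $\varepsilon=(-1)^n\sigma$, the vector $Y=((-1)^iy_i)_{i=0}^{n-1}$ solves
\begin{equation}\label{eq:system}
Y'=-BY,\qquad B=\sum_{i=0}^{n-2}a_iE_{i,i+1}+\varepsilon qE_{n-1,0},
\end{equation}
where the $E_{ij}$ are the matrix units. The solution space carries the Euclidean norm $\|y\|=|Y(0)|$. For a compact interval $I$ of length $|I|$ we set
\[
a_i(I)=\int_Ia_i,\qquad q(I)=\int_Iq,\qquad \pi(I)=\prod_{i=0}^{n-2}a_i(I).
\]
Inequalities between vectors or matrices are meant entrywise.

An integer $k$ is \emph{admissible} if $0\leq k\leq n$ and $(-1)^k=\varepsilon$. For $v\in\R^n$ without zero entries, let $\var(v)$ be the number of sign changes in $v_0,\ldots,v_{n-1}$, and let $\nu(v)$ be the number of sign changes in $v_0,\ldots,v_{n-1},\varepsilon v_0$. For arbitrary $v\neq0$, let $\var^-(v),\nu^-(v)$ be the smallest and $\var^+(v),\nu^+(v)$ the largest values obtainable by replacing the zero entries with nonzero numbers. The function $\nu^-$ is lower semicontinuous. Since $\nu(v)$ is the least admissible integer that is at least $\var(v)$, for admissible $k$ we have
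\[
\nu^\pm(v)\leq k\quad\Longleftrightarrow\quad\var^\pm(v)\leq k .
\]

We need two classical theorems. Call an $m$-dimensional subspace $E\subseteq\R^n$ \emph{nonnegative} (\emph{positive}) if its Pl\"ucker vector can be chosen with nonnegative (positive) entries. By a theorem of Gantmacher and Krein (see \cite[Chapter V]{GK} or \cite{Karp}), $E$ is nonnegative if and only if $\var^-\leq m-1$ on $E\setminus\{0\}$, and positive if and only if $\var^+\leq m-1$ on $E\setminus\{0\}$. Note also that every $v\neq0$ with $\var^-(v)\leq m-1$ lies in a nonnegative $m$-dimensional subspace. Indeed, split the indices into $m$ consecutive blocks on which $v$ does not change sign, and take one suitable nonnegative vector supported on each block.

For a square matrix $H$ with positive entries let
\[
\Delta(H)=\max_{i,i',j,j'}\log\frac{H_{ij}H_{i'j'}}{H_{ij'}H_{i'j}},
\]
and put $\Delta(H)=\infty$ if $H\geq0$ has a zero entry. For $H>0$ this is the diameter, in Hilbert's projective metric, of the image of the nonnegative orthant under $H$. In particular, two unit vectors in that image have Euclidean distance at most $e^{\Delta(H)}-1$. For nonnegative matrices with positive diagonals we have $\Delta(HH')\leq\min\{\Delta(H),\Delta(H')\}$. For positive matrices Birkhoff's theorem \cite{Birkhoff} gives
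\begin{equation}\label{eq:birkhoff}
\Delta(HH')\leq\tanh\big(\Delta(H)/4\big)\,\Delta(H').
\end{equation}

Now fix an admissible $k\leq n-2$ and put $m=k+1$. For $I=[s,t]$ let $T(I)$ be the matrix with $Y(s)=T(I)Y(t)$ for all solutions, and let $G(I)$ be its $m$-th compound. Thus $G(I)$ carries the Pl\"ucker vector at time $t$ of an $m$-dimensional space of solutions to its Pl\"ucker vector at time $s$, and $G([s,t'])=G([s,t])G([t,t'])$.

The rows and columns of $G(I)$ are indexed by the $m$-element subsets of $\{0,\ldots,n-1\}$. We call them \emph{states} and regard them as positions of $m$ particles on a cycle. A \emph{step of type $i$} moves a particle from $i$ to the site $i+1$ (mod $n$), which must be vacant. Steps of type $n-1$ are \emph{special}, and all others are \emph{ordinary}. Let $(F_i)_{RU}=1$ if a step of type $i$ leads from $R$ to $U$, and $(F_i)_{RU}=0$ otherwise. The $m$-th additive compound of $B$ is $F=\sum_{i=0}^{n-1}a_iF_i$, because the sign $(-1)^{m-1}$ produced by $E_{n-1,0}$ cancels $\varepsilon$. Hence
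\begin{equation}\label{eq:series}
G([s,t])=\sum_{l\geq0}\ \int\limits_{s<\tau_1<\dots<\tau_l<t}F(\tau_1)\cdots F(\tau_l)\dd\tau\ \geq\ \mathrm{Id}.
\end{equation}
So $G_{RU}(I)$ is the total weight of all paths from $R$ to $U$ during $I$, where a step of type $i$ at time $\tau$ has weight $a_i(\tau)\dd\tau$. We write $G^{[r]}(I)$ for the contribution of the paths with exactly $r$ special steps.

It helps to unroll the cycle. A \emph{configuration} is a strictly increasing integer sequence $\xi=(\xi_j)_{j\in\mathbb Z}$ with $\xi_{j+m}=\xi_j+n$. Let $\xi^U$ be the configuration with $\{\xi_1,\ldots,\xi_m\}=U$, and let $(\theta\xi)_j=\xi_{j+1}$. A step raises one $\xi_j$, together with its periodic copies, by $1$. Paths from $R$ to $U$ with $r$ special steps correspond bijectively to paths of configurations from $\xi^R$ to $\theta^r\xi^U$. Each of them has $rn+\sum_{u\in U}u-\sum_{u\in R}u$ steps.

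\emph{If $\xi\leq\eta$ are configurations, then some sequence of steps leads from $\xi$ to $\eta$.} Indeed, if $\xi_j<\eta_j$ and particle $j$ is blocked, then $\xi_{j+1}=\xi_j+1\leq\eta_j<\eta_{j+1}$. As $m<n$, not all particles are blocked, so some particle that has to move can move. In particular, $\xi^R\leq\theta^m\xi^U$ shows that every state can be reached from every other one. If $q(I)>0$, we can split $I$ into any number of pieces of positive $q$-mass and place one step in each. Therefore $G(I)>0$ in this case.

The following monotonicity property is known (see \cite{EliasBook,MPS}).

\begin{Lemma}\label{lem:monotone}
Let $y\neq0$ be a solution and $s<t$. Then $\nu^-(Y(s))\leq\nu^-(Y(t))$. If $q([s,t])>0$, then $\nu^+(Y(s))\leq\nu^-(Y(t))$.
\end{Lemma}
\begin{proof}
Let $k=\nu^-(Y(t))$. If $k\geq n-1$, it is the largest admissible integer and there is nothing to prove. Otherwise $Y(t)$ lies in a nonnegative subspace of dimension $k+1$. Its image under $T([s,t])$ is nonnegative, and it is positive if $q([s,t])>0$. Now apply the theorem of Gantmacher and Krein.
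\end{proof}

Consequently, for every solution $y\neq0$ there is an admissible $k$ such that $\nu^+(Y(x))\leq k$ for all $x$ and $\nu^-(Y(x))=k$ for all large $x$. We then write $y\in\cS_k$. Since $\nu^-$ and $\nu^+$ eventually agree, the classes do not depend on how zeros are counted. Finally, we put
\[
\cV_k=\{0\}\cup\bigcup_{j\leq k}\cS_j .
\]

\section{The dominance property and a counterexample}

\begin{Def}\label{def:dom}
The class $\cS_l$ \emph{dominates} $\cS_k$ if $z+cy\in\cS_l$ for all $z\in\cS_l$, $y\in\cS_k$ and $c\in\R$. Equation \eqref{eq:main} has the \emph{dominance property} if $\cS_l$ dominates $\cS_k$ for all admissible $k<l$.
\end{Def}

\begin{Lemma}\label{lem:subspace}
For admissible $k\leq n-2$, the set $\cV_k$ contains a subspace of dimension $k+1$, and it contains no $y\neq0$ with $y_0(0)=\dots=y_k(0)=0$. Furthermore, the following conditions are equivalent:
\begin{enumerate}
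\item[(a)] Equation \eqref{eq:main} has the dominance property.
\item[(b)] $\cV_k$ is a vector space for every admissible $k$.
\item[(c)] $\cV_k$ is a vector space of dimension $\min\{k+1,n\}$ for every admissible $k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For each $x$ choose a $(k+1)$-dimensional space of solutions that is nonnegative at time $x$. It is then nonnegative at all earlier times. A limit point of these spaces as $x\to\infty$ is nonnegative at all times, so it lies in $\cV_k$. If $y\neq0$ and $y_0(0)=\dots=y_k(0)=0$, then $\var^+(Y(0))\geq k+1$, so $y\notin\cV_k$.

For $k\geq n-1$ the set $\cV_k$ is the whole solution space, so (b) and (c) are equivalent. Condition (b) implies (a) because $\cS_l=\cV_l\setminus\cV_{l-2}$. Assume (a), and suppose that $y,\hat y\in\cV_k$ while $z=y+\hat y\in\cS_l$ with $l>k$. Then $y=z-\hat y\in\cS_l$, a contradiction. Thus (b) holds.
\end{proof}

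Dominance is defined by signs, but it forces a pointwise comparison of sizes. Suppose that it holds. Let $k\leq n-2$ be admissible and let $Z$ be a complement of $\cV_k$ in $\cV_{k+2}$. Then $\dim Z=2$ if $k+2<n$, and $\dim Z=1$ if $k+2=n$. For $0\leq i\leq n-1$ define
\begin{align*}
A_i(x)&=\max\{|z_i(x)|:\ z\in Z,\ \|z\|=1\},\\
\delta_k(x)&=\max\{\dist(y,\cV_k):\ \|y\|=1,\ \nu^-(Y(x))\leq k\}.
\end{align*}

\begin{Lemma}\label{lem:pointwise}
In this situation $\delta_k(x)\to0$ as $x\to\infty$. Moreover, there are $C$ and $x_0$ such that $A_i(x)>0$ and
\[
|y_i(x)|\leq C\,\delta_k(x)\,\|y\|\,A_i(x)
\]
for all $x\geq x_0$, $y\in\cV_k$ and $0\leq i\leq n-1$.
\end{Lemma}
\begin{proof}
The compact sets in the definition of $\delta_k(x)$ decrease to the unit sphere of $\cV_k$, which gives the first assertion.

Fix $i$ and $x$. For a solution $y$ put $\Lambda y=(y_i(x),y_{i+1}(x))$ if $k+2<n$, and $\Lambda y=y_i(x)$ if $k+2=n$. We claim that $\nu^-(Y(x))\leq k$ whenever $0\neq y\in\cV_{k+2}$ and $\Lambda y=0$. In the first case two cyclically adjacent entries of $Y(x)$ vanish. By choosing their signs we can change $\nu$ by $2$, so $\nu^-(Y(x))\leq\nu^+(Y(x))-2\leq k$. In the second case it suffices to note that $\nu^-(v)=n$ is possible only if $v$ has no zero entry.

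Choose $c>0$ with $\dist(z,\cV_k)\geq c\|z\|$ on $Z$. If $y\in\cV_k$, $z\in Z$ and $\Lambda(y+z)=0$, the claim yields $c\|z\|\leq\delta_k(x)(\|y\|+\|z\|)$. Once $\delta_k(x)\leq c/2$, we get
\[
\|z\|\leq 2c^{-1}\delta_k(x)\|y\| .
\]
The case $y=0$ shows that $\Lambda:Z\to\R^{\dim Z}$ is bijective. So $A_i(x)>0$, and every $y\in\cV_k$ admits such a $z$. Then $|y_i(x)|=|z_i(x)|\leq\|z\|A_i(x)$.
\end{proof}

We now show that dominance can fail if the weights are unrestricted.

\begin{Th}\label{th:counter}
Let $n\geq3$ and $0\leq k\leq n-2$. There is an equation \eqref{eq:main}, with smooth weights and a smooth, nowhere vanishing $p$, for which $k$ is admissible and $\cS_{k+2}$ does not dominate $\cS_k$.
\end{Th}
\begin{proof}
Fix $\vartheta=\pm1$ and consider on the whole real line the system
\begin{equation}\label{eq:r}
r_i'=\lambda_i(t)(r_{i+1}-r_i)\quad(0\leq i\leq n-1),\qquad r_n=\vartheta r_0 .
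\end{equation}
For nonnegative $\lambda_i$ its forward evolution does not increase the maximum norm, which is the norm used in this proof. Let $\varphi\geq0$ be smooth, with support in $(0,1/n)$ and integral $1$. Choose a smooth $\beta>0$ with $\int_\R\beta\leq\frac1{16}$ and numbers $H_j\geq1$ with $\sum_{j\in\mathbb Z}2ne^{-H_j}\leq\frac18$. Set
\[
\lambda_i(t)=\beta(t)+\sum_{j\in\mathbb Z}H_j\,\varphi\Big(t-j-\frac in\Big).
\]
If $\beta$ were absent, the evolution from time $j$ to time $j+1$ would replace $r_i$ by $e^{-H_j}r_i+(1-e^{-H_j})r_{i+1}$, successively for $i=0,\ldots,n-1$. This map differs in norm by at most $2ne^{-H_j}$ from
\[
P(r_0,\ldots,r_{n-1})=(r_1,\ldots,r_{n-1},\vartheta r_1).
\]
By variation of constants, $\beta$ adds an error of at most $2\int_j^{j+1}\beta$. All these maps have norm at most $1$. Hence for any integers $j<j'$ the evolution from $j$ to $j'$ differs from $P^{j'-j}$ by at most $\frac14$.

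Let $0\leq l\leq n-1$ with $(-1)^l=\vartheta$, and let $\Omega_l$ be the set of all $c\in\{\pm1\}^n$ with $\var(c)=l$. Every $c\in\Omega_l$ satisfies $c_{n-1}=\vartheta c_0$, and it follows that $P$ permutes $\Omega_l$. Pick an orbit $(c^j)_{j\in\mathbb Z}$. Solve \eqref{eq:r} with $r(j_0)=c^{j_0}$ and let $j_0\to-\infty$ along a suitable subsequence. We obtain a solution $r^l$ with
\[
|r^l(j)-c^j|_\infty\leq\tfrac14\qquad\text{for all }j\in\mathbb Z .
\]
At each integer the sequence $r^l_0,\ldots,r^l_n$ has exactly $l$ sign changes. If $l'$ is another such index, then $r^{l'}+2r^l$ has the same signs as $r^l$ at each integer, since $2\cdot\frac34>\frac54$.

Put $v_i(t)=\exp\int_0^t\lambda_i$, $v_n=v_0$ and $b_i=\lambda_iv_i/v_{i+1}$. Then $(v_ir_i)'=b_i\,v_{i+1}r_{i+1}$. The $v_i$ agree at the integers, and the order of the pulses gives $v_0\geq\dots\geq v_{n-1}$ everywhere. So for $i\leq n-2$ we have $b_i\geq\lambda_i$, and the integral of $b_i$ diverges at both ends of the line.

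If $k\leq n-3$, take $\vartheta=(-1)^k$, $a_i(x)=b_i(-x)$ and $y_i(x)=(-1)^i(v_ir_i)(-x)$. This gives \eqref{eq:main} with $\varepsilon=\vartheta$, and $r^l$ yields a solution of class $l$. Choose $l=k$ and $l'=k+2$. If $k=n-2$, take $\vartheta=1$, $a_i=b_i$ and $y_i=v_ir_i$. This gives \eqref{eq:main} with $\sigma=1$, and $r^l$ yields a solution of class $n-l$. Choose $l=2$ and $l'=0$. In both cases we have found $y\in\cS_k$ and $z\in\cS_{k+2}$ with $z+2y\in\cS_k$.
\end{proof}

\section{Equations with doubling weights}

In the preceding construction the weights act one at a time. The next condition excludes this for $a_0,\ldots,a_{n-2}$, while it places no restriction on $p$.

\begin{Def}
The weights are \emph{doubling} with constant $D\geq1$ if $a_i(I)\leq Da_i(I')$ for $0\leq i\leq n-2$ and any two adjacent intervals $I,I'\subset[0,\infty)$ of equal length.
\end{Def}

\begin{Ex}
Equation \eqref{eq:basic} has doubling weights with $D=1$. An Euler operator $\prod_i(x\frac{\mathrm d}{\mathrm dx}-\alpha_i)$ on $[1,\infty)$ with $\alpha_0<\dots<\alpha_{n-1}$ has the weights $x^{\alpha_{i+1}-\alpha_i-1}$, which are doubling too. By the substitution $x=e^t$, our results therefore also apply to all constant coefficient operators with distinct real characteristic roots.
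\end{Ex}

To measure the rate of separation, put $g=(a_0a_1\cdots a_{n-1})^{1/n}$ and
\[
W([s,t])=\int_s^tq(\tau)\min\big\{\pi([s,\tau]),\pi([\tau,t])\big\}\dd\tau .
\]
The function $W$ is monotone under inclusion and continuous in the endpoints. Let $N(I)$ be the largest number of non-overlapping subintervals of $I$ with $W\geq1$. Cutting $I$ greedily from the left divides it into $N(I)$ intervals with $W=1$ and a remainder with $W<1$. Finally, set
\[
\Phi(x)=N([0,x])+\int_0^xg .
\]
For \eqref{eq:basic} we have $g=|p|^{1/n}$. Our main result reads as follows.

\begin{Th}\label{th:main}
Suppose that the weights are doubling with constant $D$. Then the following assertions hold for every $p$ as in Section 2.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:main} has the dominance property, and each $\cV_k$ is a vector space of dimension $\min\{k+1,n\}$.
\item[(b)] Let $k\leq n-2$ be admissible and let $Z$ be a complement of $\cV_k$ in $\cV_{k+2}$. Then $y_i(x)/A_i(x)\to0$ as $x\to\infty$, for all $y\in\cV_k$ and $0\leq i\leq n-1$.
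\item[(c)] In the situation of \emph{(b)} there are $C$ and $x_0$ such that
\[
|y_i(x)|\leq Ce^{-c\,\Phi(x)}\,\|y\|\,A_i(x)\qquad(x\geq x_0),
\]
where $c>0$ depends only on $n$ and $D$.
\end{enumerate}
\end{Th}

\begin{Rem}
Assertion (c) contains \eqref{eq:intro}. For \eqref{eq:basic} with constant $p$, both $\Phi(x)$ and the true exponent are of order $|p|^{1/n}x$. In this case the estimate is sharp up to the value of $c$.
\end{Rem}

The main task is to show that $\Delta(G(J))$ is bounded, independently of $p$, as soon as $N(J)$ or $\int_Jg$ is large enough. We first give a criterion for such a bound (Lemma \ref{lem:rankone}) and then verify it in two situations (Lemmas \ref{lem:winding} and \ref{lem:thin}).

Fix an admissible $k\leq n-2$ and let $m=k+1$. Up to the end of the proof of Lemma \ref{lem:contraction}, the letters $c,C$ denote positive constants that depend only on $n$, $D$ and, where it appears, a parameter $K\geq1$.

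For $i\leq n-2$, each half of an interval carries between $\frac1{1+D}$ and $\frac D{1+D}$ of its $a_i$-mass. Repeated bisection gives some $\gamma=\gamma(D)>0$ such that
\begin{align}
a_i(I)&\leq Ca_i(I')&&\text{if }I'\subseteq I\text{ and }|I|\leq K|I'|,\label{eq:D1}\\
a_i([s,\rho])&\leq C\Big(\frac{\rho-s}{\tau-s}\Big)^{\gamma}a_i([s,\tau])&&\text{if }s<\rho\leq\tau.\label{eq:D2}
\end{align}
Let $O=\{0,\ldots,m-1\}$ be the lowest state, and put
\[
h_U(I)=\prod_{j=1}^m\ \prod_{j-1\leq l<\xi^U_j}a_l(I).
\]
Then $h_O=1$. For $U\neq O$ the product has between $1$ and $n^2$ factors, all with $l\leq n-2$. An ordinary step of type $i$ multiplies $h_U(I)$ by $a_i(I)$, and a special step divides it by $\pi(I)$. Hence for $I'\subseteq I$ the numbers $h_R(I)G_{RU}(I')/h_U(I)$ are given by the series \eqref{eq:series} with the \emph{normalized weights}
\[
\hat a_i=a_i/a_i(I)\quad(i\leq n-2),\qquad \hat a_{n-1}=q\,\pi(I).
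\]
Since the row sums of each $F_i$ are at most $1$, we obtain
\begin{equation}\label{eq:upper}
G_{RU}(I)\leq e^{n+q(I)\pi(I)}\,\frac{h_U(I)}{h_R(I)},\qquad
G^{[0]}_{RU}(I')\leq e^{n}\,\frac{h_U(I)}{h_R(I)} .
\end{equation}
Every state $U$ can be reached from $O$ in at most $n^2$ ordinary steps. Place these steps in consecutive subintervals of length $|I|/n^2$. Then \eqref{eq:D1} gives
\begin{equation}\label{eq:lower}
G_{OU}(I)\geq c\,h_U(I).
\end{equation}

\begin{Lemma}\label{lem:rankone}
Let $J$ and $I$ be adjacent intervals, with $J$ on the left. Suppose that $|J|\leq K|I|$, that $q(I)\pi(I)\leq K$, and that
\begin{equation}\label{eq:star}
G_{RU}(J)\leq K\,h_U(J)\,G_{RO}(J)\qquad\text{for all states }R,U .
\end{equation}
Then $\Delta(G(J\cup I))\leq C$.
\end{Lemma}
\begin{proof}
Since $G_{RR}(J)\geq1$, condition \eqref{eq:star} implies $G_{RO}(J)>0$. By \eqref{eq:D1} we have $h_U(J)\leq Ch_U(I)$. In the sum $G_{RU'}(J\cup I)=\sum_UG_{RU}(J)G_{UU'}(I)$, bound every term from above by \eqref{eq:star} and \eqref{eq:upper}, and bound the term $U=O$ from below by \eqref{eq:lower}. The result is
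\[
c\,G_{RO}(J)\,h_{U'}(I)\leq G_{RU'}(J\cup I)\leq C\,G_{RO}(J)\,h_{U'}(I).
\]
The factors $G_{RO}(J)$ and $h_{U'}(I)$ cancel in the quotients defining $\Delta$.
\end{proof}

Condition \eqref{eq:star} holds on every interval during which the particles can go around the cycle often enough. No upper bound on $q$ is needed for this. Put $M=2n^2+n$.

\begin{Lemma}\label{lem:winding}
If $N(J)\geq M$, then $G_{RU}(J)\leq Ch_U(J)G_{RO}(J)$ for all states $R,U$.
\end{Lemma}
\begin{proof}
\emph{Step 1: If $W(I)\geq1$, then $G^{[1]}(I)\geq c\,\mathrm{Id}$.} Let $I=[s,t]$ and let $R$ be a state. Fix a sequence of steps from $\xi^R$ to $\theta\xi^R$. It contains exactly one step of each type. Perform the special step at time $\tau$ and put $d=\min\{\tau-s,t-\tau\}$. Place the earlier steps in consecutive subintervals of $[\tau-d,\tau]$ of length $d/n$, and the later steps likewise in $[\tau,\tau+d]$. By \eqref{eq:D1} the ordinary steps contribute at least
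\[
c\,\pi([\tau-d,\tau+d])\geq c\min\big\{\pi([s,\tau]),\pi([\tau,t])\big\}.
\]
Integration against $q(\tau)\dd\tau$ gives $G^{[1]}_{RR}(I)\geq cW(I)$.

\emph{Step 2: $G(J)\leq C\sum_{r\geq m}G^{[r]}(J)$.} Divide $J$ into consecutive intervals $I_1,\ldots,I_M$ with $W(I_j)\geq1$. A path with fewer than $m$ special steps has at most $2n^2$ steps, so it stands still during at least $m$ of these intervals. Therefore
\[
\sum_{r<m}G^{[r]}(J)\leq\sum_{Q}H_1^Q\cdots H_M^Q .
\]
Here $Q$ runs through the $m$-element subsets of $\{1,\ldots,M\}$, with $H_j^Q=\mathrm{Id}$ for $j\in Q$ and $H_j^Q=G(I_j)$ otherwise. By Step 1 we may bound each factor with $j\in Q$ by $CG^{[1]}(I_j)$. After this replacement each product counts only paths with at least $m$ special steps, and the claim follows.

\emph{Step 3: If $r\geq m$, then $G^{[r]}_{RU}(J)\leq h_U(J)G^{[r]}_{RO}(J)$.} Put $\zeta=\theta^r\xi^O$ and $\eta=\theta^r\xi^U$. Since $r\geq m$, we have $\xi^R\leq\zeta\leq\eta$. A path $\xi(\cdot)$ from $\xi^R$ to $\eta$ is described by the times $\tau_{jl}\in J$ at which particle $j$ moves from $l$ to $l+1$, where $1\leq j\leq m$ and $\xi_j^R\leq l<\eta_j$. The number $G^{[r]}_{RU}(J)$ is the integral of $\prod_{j,l}a_{l\bmod n}(\tau_{jl})$ over all families of times that describe such a path.

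The entrywise minimum of two configurations is a configuration. So $\min\{\xi(\cdot),\zeta\}$ is a path from $\xi^R$ to $\zeta$, and it is described by the times $\tau_{jl}$ with $l<\zeta_j$. Letting each of the other times range freely over $J$, we obtain
\[
G^{[r]}_{RU}(J)\leq G^{[r]}_{RO}(J)\prod_{j=1}^m\ \prod_{\zeta_j\leq l<\eta_j}a_{l\bmod n}(J)=G^{[r]}_{RO}(J)\,h_U(J).
\]
Steps 2 and 3 together prove the lemma.
\end{proof}

An interval on which $W$ is small may still carry a large integral of $g$, spread over many scales near an endpoint. The next lemma deals with this situation.

\begin{Lemma}\label{lem:thin}
Let $J=[s,t]$. Suppose that $\int_Jq(\tau)\pi([s,\tau])\dd\tau\leq K$ and $\int_Jg\geq1/K$. Then $G_{RU}(J)\leq Ch_U(J)G_{RO}(J)$ for all states $R,U$.
\end{Lemma}
\begin{proof}
Fix $R$. Let $w(\tau)$ be the row of $G([s,\tau])$ with index $R$, and put
\[
u(\tau)=\max_U\frac{w_U(\tau)}{h_U([s,\tau])}.
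\]
We must show that $u(t)\leq Cw_O(t)$. Note that $w'=wF$, so $w_O$ is nondecreasing. For $j\geq0$ let $t_j=s+2^{-j}(t-s)$, $I_j=[t_{j+1},t_j]$ and $g_j=\int_{I_j}g$. H\"older's inequality, doubling and the first hypothesis give
\[
g_j^n\leq q(I_j)\pi(I_j)\leq C .
\]
Since $\sum_jg_j\geq1/K$, comparison with a geometric series yields an index $j$ with
\begin{equation}\label{eq:goodscale}
g_j\geq c\,2^{-j\gamma/n^3}.
\end{equation}
We keep this $j$ fixed.

\emph{Step 1: $u(t_j)\leq C2^{j\gamma}w_O(t_j)$.} Normalize the weights with respect to $I_j$, and split $I_j$ into $n^2$ intervals $I'$ with $\int_{I'}g=g_j/n^2$. On each of them H\"older's inequality gives $\prod_{i=0}^{n-1}\hat a_i(I')\geq(g_j/n^2)^n$. Every factor is at most $C$, so every factor is at least $cg_j^n$.

From any state $U$ we can reach $O$ in at most $n^2$ steps, because $\xi^U\leq\theta^m\xi^O$. Placing these steps in consecutive pieces shows that $h_U(I_j)G_{UO}(I_j)\geq cg_j^{n^3}$. With \eqref{eq:upper} and \eqref{eq:goodscale} we get
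\[
G_{UU'}(I_j)\leq C2^{j\gamma}h_{U'}(I_j)G_{UO}(I_j)\qquad\text{for all }U,U'.
\]
Multiply by $w_U(t_{j+1})$, sum over $U$, and use $h_{U'}(I_j)\leq h_{U'}([s,t_j])$.

\emph{Step 2: $u(t)\leq C\big(w_O(t)+2^{-j\gamma}u(t_j)\big)$.} For $t_j\leq\tau\leq t$, variation of constants gives
\[
w(\tau)=w(t_j)G^{[0]}([t_j,\tau])+\int_{t_j}^\tau q(\rho)\,w(\rho)F_{n-1}G^{[0]}([\rho,\tau])\dd\rho .
\]
The second inequality in \eqref{eq:upper}, with $I=[s,\tau]$, then yields
\begin{equation}\label{eq:duhamel}
u(\tau)\leq C\sum_U\frac1{h_U([s,\tau])}\Big(w_U(t_j)+\int_{t_j}^\tau q(\rho)\,(w(\rho)F_{n-1})_U\dd\rho\Big).
\end{equation}
Only a special step can lead into $O$, so the term $U=O$ equals $w_O(\tau)$. For $U\neq O$ we have
\[
(w(\rho)F_{n-1})_U\leq u(\rho)\,\pi([s,\rho])\,h_U([s,\rho]),\qquad
\frac{h_U([s,\rho])}{h_U([s,\tau])}\leq C\Big(\frac{\rho-s}{\tau-s}\Big)^\gamma,
\]
the latter by \eqref{eq:D2}. Hence $f(\tau)=\big(\frac{\tau-s}{t-s}\big)^\gamma u(\tau)$ satisfies, by \eqref{eq:duhamel},
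\[
f(\tau)\leq Cw_O(t)+Cf(t_j)+C\int_{t_j}^\tau q(\rho)\pi([s,\rho])f(\rho)\dd\rho .
\]
Gronwall's inequality and the first hypothesis prove Step 2. Combining the two steps gives $u(t)\leq Cw_O(t)$.
\end{proof}

\begin{Lemma}\label{lem:contraction}
There is $\Delta_0=\Delta_0(n,D)$ such that $\Delta(G(J))\leq\Delta_0$ whenever $N(J)\geq2M+1$ or $\int_Jg\geq1$. Consequently,
\[
\Delta(G([0,x]))\leq Ce^{-c\,\Phi(x)}\qquad\text{whenever }\Phi(x)\geq4M+2 .
\]
\end{Lemma}
\begin{proof}
It suffices to bound $\Delta\circ G$ on some subinterval of $J$. We may also interchange left and right. Indeed, reverse time and relabel the sites by $i\mapsto n-1-i$. This turns a step of type $i\leq n-2$ into one of type $n-2-i$, and a special step into a special step. So, up to relabelling, the transpose of $G(J)$ is the matrix $G(-J)$ for the coefficients $a_{n-2-i}(-x)$ and $q(-x)$. This operation preserves $\Delta$, $W$, $\int g$ and the doubling constant. The preceding lemmas remain applicable, since they use the coefficients only on the intervals involved.

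Suppose first that $N(J)\geq2M+1$. Take $2M+1$ consecutive intervals in $J$ with $W=1$, and let $I^*$ be a longest one. At least $M$ of the others lie on one side of $I^*$, say on the left. Let $I$ be the middle third of $I^*$. Let $J'$ extend from the left endpoint of the first of the $2M+1$ intervals to the left endpoint of $I$. Then $N(J')\geq M$ and $|J'|\leq3(2M+1)|I|$. By doubling,
\[
q(I)\pi(I)\leq D^{n-1}W(I^*)=D^{n-1}.
\]
Lemmas \ref{lem:winding} and \ref{lem:rankone} give $\Delta(G(J'\cup I))\leq C$.

Now suppose that $N(J)\leq2M$ and $\int_Jg\geq1$. Divide $J$ into at most $2M+1$ intervals with $W\leq1$. One of them, $I^*=[s,t]$, has a half $J'$ with $\int_{J'}g\geq1/(4M+2)$, say the left half. For $\tau\in J'$ we have $\pi([s,\tau])\leq D^{n-1}\pi([\tau,t])$. Hence
\[
\int_{J'}q(\tau)\pi([s,\tau])\dd\tau\leq D^{n-1}.
\]
The third quarter $I$ of $I^*$ satisfies $q(I)\pi(I)\leq D^{n-1}$ as before. Lemmas \ref{lem:thin} and \ref{lem:rankone} give $\Delta(G(J'\cup I))\leq C$.

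Finally, let $\Phi(x)\geq4M+2$ and $l=\lfloor\Phi(x)/(4M+2)\rfloor$. One of the two summands of $\Phi(x)$ is at least $(2M+1)l$. So $[0,x]$ splits into $l$ intervals to which the first assertion applies. By \eqref{eq:birkhoff} we get $\Delta(G([0,x]))\leq\Delta_0\tanh(\Delta_0/4)^{l-1}$.
\end{proof}

If $\Phi$ is bounded, the equation is an integrable perturbation of $L_ny=0$. This case is classical, and we include the short argument.

\begin{Lemma}\label{lem:integrable}
If $N([0,x])$ is bounded, then every $\cV_k$ is a vector space.
\end{Lemma}
\begin{proof}
There is $b$ with $W([b,t])<1$ for all $t>b$. Monotone convergence gives $\int_b^\infty q(\tau)\pi([b,\tau])\dd\tau\leq1$. After increasing $b$ we may assume that this integral is at most $\frac12$. Put $\alpha_i(x)=a_i([b,x])$. For $0\leq d\leq n-1$ let $P_d=\alpha_0\cdots\alpha_{d-1}$, and consider on $[b,\infty)$ the equations $y_n=\sigma y_0$ and
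\[
y_i(x)=\int_b^xa_iy_{i+1}\quad(i<d),\qquad
y_i(x)=\mathbf 1_{\{i=d\}}-\int_x^\infty a_iy_{i+1}\quad(d\leq i\leq n-1).
\]
Read from $i=n-1$ down to $i=0$, they define an affine map that sends a function $y_0$ to a new one. If $|y_0|\leq P_d$, then by Fubini's theorem the integral with index $i\geq d$ has modulus at most $\int_x^\infty qP_d\,\alpha_i\cdots\alpha_{n-2}$. This bound tends to $0$ as $x\to\infty$, and for $i=d$ it is at most $\frac12$. So the map is a contraction in the norm $\sup_{x>b}|y_0(x)|/P_d(x)$. Its fixed point extends to a solution $y^d$ with $y_d^d\to1$ and $y^d_i\to0$ for $d<i\leq n-1$. These $n$ solutions form a basis.

Let $y=\sum_{j\leq d}c_jy^j$ with, say, $c_d>0$. Then $y_d\to c_d$, and $y_i\to\infty$ for $i<d$. For $d<i\leq n-1$ we have $y_i(x)=-\int_x^\infty a_iy_{i+1}$, so eventually $y_iy_{i+1}<0$. Thus the class of $y$ is the admissible one of $d$ and $d+1$. It follows that $\cV_k$ is the span of the $y^d$ with $d\leq k$.
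\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\Phi$ is bounded, all three assertions follow from Lemmas \ref{lem:integrable}, \ref{lem:subspace} and \ref{lem:pointwise}. So assume that $\Phi(x)\to\infty$, and let $k\leq n-2$ be admissible.

By Lemma \ref{lem:subspace} there is a subspace $E\subseteq\cV_k$ of dimension $k+1$. By the theorem of Gantmacher and Krein it is nonnegative at all times. Let $y$ be a solution with $\|y\|=1$ and $\nu^-(Y(x))\leq k$. Then $y$ lies in a $(k+1)$-dimensional space $E'$ of solutions that is nonnegative at time $x$. The unit Pl\"ucker vectors $\omega,\omega'$ of $E,E'$ at time $0$ can therefore be chosen in the image of the nonnegative orthant under $G([0,x])$. Since $Y(0)\wedge\omega'=0$, Lemma \ref{lem:contraction} gives, for large $x$,
\begin{equation}\label{eq:final}
\dist(y,E)=|Y(0)\wedge(\omega-\omega')|\leq e^{\Delta(G([0,x]))}-1\leq Ce^{-c\,\Phi(x)} .
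\end{equation}
For $y\in\cV_k$ we may let $x\to\infty$, and we find $\cV_k=E$. Now (a) follows from Lemma \ref{lem:subspace}. Moreover, \eqref{eq:final} says that $\delta_k(x)\leq Ce^{-c\Phi(x)}$, so (b) and (c) follow from Lemma \ref{lem:pointwise}.
\end{proof}

\section{Consequences for boundary value problems on the half-line}

\subsection{Linear problems}
Solutions in $\cV_k$ can be constructed from boundary value problems on $[0,x]$ by passing to a convergent subsequence. Theorem \ref{th:main} shows that the limit does not depend on the subsequence.

\begin{Cor}\label{cor:bvp}
Let the weights be doubling, let $k\leq n-2$ be admissible, and let $c_0,\ldots,c_k\in\R$. There is exactly one $y^\infty\in\cV_k$ with $y_i^\infty(0)=c_i$ for $0\leq i\leq k$. For large $x$, equation \eqref{eq:main} has exactly one solution $y^x$ with
\[
y^x_i(0)=c_i\quad(0\leq i\leq k),\qquad y^x_i(x)=0\quad(0\leq i\leq n-k-2).
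\]
As $x\to\infty$ we have $y^x\to y^\infty$ and $\|y^x-y^\infty\|=O(e^{-c\,\Phi(x)})$.
\end{Cor}
\begin{proof}
By Theorem \ref{th:main} and Lemma \ref{lem:subspace}, the map $\Gamma y=(y_0(0),\ldots,y_k(0))$ is an isomorphism from $\cV_k$ onto $\R^{k+1}$. The solutions that satisfy the conditions at $x$ form a space $E_x$ of dimension $k+1$, and its nonzero elements have $\nu^-(Y(x))\leq k$. Hence $\dist(y,\cV_k)\leq\delta_k(x)\|y\|$ on $E_x$. For large $x$ it follows that $\Gamma$ is invertible on $E_x$, and that the two inverses differ by $O(\delta_k(x))$.
\end{proof}

A \emph{Kneser solution} of an equation of order $n$ is a nontrivial solution with $(-1)^iy^{(i)}\geq0$ on $[0,\infty)$ for $0\leq i\leq n-1$.

\begin{Cor}\label{cor:kneser}
Let $q\geq0$ be locally integrable. Then any two Kneser solutions of $(-1)^ny^{(n)}=q(x)y$ are proportional.
\end{Cor}
\begin{proof}
If $q$ vanishes almost everywhere on a half-line, then on that half-line a Kneser solution is a bounded polynomial, hence constant. Otherwise the Kneser solutions lie in $\cV_0$, which has dimension $1$ by Theorem \ref{th:main}.
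\end{proof}

\subsection{Nonlinear Kneser problems}
For $u_0>0$ consider the problem
\begin{equation}\label{eq:nonlinear}
(-1)^nu^{(n)}=f(x,u),\qquad u(0)=u_0,\qquad(-1)^iu^{(i)}\geq0\quad(0\leq i\leq n-1)
\end{equation}
on $[0,\infty)$. Existence theorems and earlier uniqueness criteria can be found in \cite{Kiguradze,KC}. Kozlov \cite{Kozlov} showed that uniqueness can fail in high orders for $f(x,u)=u^\lambda$ with $\lambda>1$, which disproved a conjecture of Kiguradze. In the sublinear case it holds in all orders.

\begin{Cor}
Let $f:[0,\infty)^2\to[0,\infty)$ be continuous with $f(x,0)=0$. Suppose that $f(x,u)$ is nondecreasing in $u$ and that $f(x,u)/u$ is nonincreasing in $u>0$. Then \eqref{eq:nonlinear} has at most one solution. This applies in particular to $f(x,u)=q(x)u^\lambda$ with continuous $q\geq0$ and $0<\lambda\leq1$.
\end{Cor}
\begin{proof}
Let $u,v$ be solutions, and put $y=u-v$ and $h=u+v$. Suppose first that $h>0$ everywhere. Define $q=(f(x,u)-f(x,v))/(u-v)$ where $u\neq v$, and $q=0$ elsewhere. The two monotonicity assumptions give
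\[
0\leq q\leq\frac{f(x,u)+f(x,v)}{u+v}.
\]
So $q$ is locally bounded, $(-1)^ny^{(n)}=qy$, and $(-1)^nh^{(n)}\geq qh$.

Let $H=((-1)^ih^{(i)})_{i=0}^{n-1}$, so that $-H\leq Y\leq H$. The matrices $T(I)$ of the linear equation are nonnegative, and variation of constants gives $T([0,x])H(x)\leq H(0)$. Split $Y(x)$ into its positive and negative parts:
\[
Y(0)=T([0,x])Y(x)^+-T([0,x])Y(x)^- .
\]
Both terms lie between $0$ and $H(0)$. Each is the initial vector of a solution of \eqref{eq:system} that is nonnegative on $[0,x]$. Letting $x\to\infty$ along a subsequence, we see that $y$ is the difference of two solutions, each of which is zero or a Kneser solution. By Corollary \ref{cor:kneser}, $y$ is zero or a multiple of a Kneser solution. Kneser solutions are positive at $0$, whereas $y(0)=0$. Hence $y=0$.

Now suppose that $h$ has a first zero $b$. Then $u$ and $v$ vanish on $[b,\infty)$, and Taylor's formula gives
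\[
u(x)=\frac1{(n-1)!}\int_x^b(t-x)^{n-1}f(t,u(t))\dd t\qquad(0\leq x\leq b).
\]
Put $\tilde u(x)=(1+x)^{n-1}u\big(\frac{bx}{1+x}\big)$, and define $\tilde v$ in the same way. A change of variables yields
\[
\tilde u(x)=\frac1{(n-1)!}\int_x^\infty(t-x)^{n-1}\tilde f(t,\tilde u(t))\dd t,
\]
where
\[
\tilde f(t,w)=\frac{b^n}{(1+t)^{n+1}}\,f\Big(\frac{bt}{1+t},\frac w{(1+t)^{n-1}}\Big),
\]
and likewise for $\tilde v$. Thus $\tilde u$ and $\tilde v$ solve \eqref{eq:nonlinear} with $\tilde f$ in place of $f$. The function $\tilde f$ satisfies the same hypotheses, and $\tilde u+\tilde v>0$ everywhere. By the first case $\tilde u=\tilde v$, and so $u=v$.
\end{proof}

\end{document}
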